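\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\Lloc}{{\mathcal L}^2_{loc}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of global attraction to solitary waves\\
for the Klein--Gordon equation\\ with concentrated nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Kopylova's theorem on the 3D Klein--Gordon equation with a
polynomial ${\rm U}(1)$-invariant nonlinearity concentrated at a point: every solution
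approaches the set of solitary waves in local $L^2$-seminorms as $t\to\pm\infty$.

One Plancherel identity shows that the time frequencies outside $[-m,m]$ are carried away
by free waves. This gives both the existence of omega-limit trajectories and the location
of their spectrum. An elementary estimate for entire functions then leaves a single frequency.
Bessel kernels, the Fourier--Laplace transform and quasimeasures are not needed, and the
Titchmarsh convolution theorem is not invoked.
\end{abstract}

\section{Introduction}

This note deals with the long-time behavior of a Klein--Gordon field in $\R^3$ coupled to a
nonlinear oscillator at the origin. Linear point interactions in three dimensions go back to
Berezin and Faddeev \cite{BF}; see the monograph \cite{AGHH}. Their nonlinear version was
studied in \cite{NP} for the wave equation and in \cite{K16} for the Klein--Gordon equation.

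The equations of the model are
\begin{equation}\label{system}
\left\{\begin{array}{l}
\ddot\psi(x,t)=(\Delta-m^2)\psi(x,t)+\zeta(t)\delta(x),\\[1ex]
\lim\limits_{x\to0}\big(\psi(x,t)-\zeta(t)G(x)\big)=F(\zeta(t)),
\end{array}\right.
\qquad G(x)=\frac{e^{-m|x|}}{4\pi|x|},
\end{equation}
where $x\in\R^3$, $t\in\R$ and $m>0$. The nonlinearity is a polynomial with
$F(e^{i\theta}\zeta)=e^{i\theta}F(\zeta)$. Kopylova \cite{K17} proved that the solitary waves
$\psi_\omega(x)e^{-i\omega t}$ attract all solutions in local $L^2$-seminorms. Our aim is a
simpler proof of this theorem, with the same hypotheses and the same conclusion.

Attraction of this kind is also known i) for the 1D Klein--Gordon field with an oscillator
\cite{Kom03,KK07}, ii) for the mean field interaction \cite{KK09}, and iii) for several
concentrated nonlinearities \cite{KK19} and for the 1D Dirac field \cite{KK20}.
Accounts of the theory are given in \cite{book,CKK}. Its strategy is due to
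A.~I.~Komech and A.~A.~Komech \cite{Kom03,KK07}, and we keep it. One extracts omega-limit
trajectories, confines their spectrum to $[-m,m]$, shows that the nonlinearity does not
enlarge this spectrum, and concludes that the spectrum is at most one point.

We know of no substantially shorter implementation of this strategy for \eqref{system} than
the original one. In \cite{K17}, compactness comes from a representation of the solution by
Bessel kernels and from an integro-differential equation for $\zeta$. The spectrum is located
by means of boundary values of the Fourier--Laplace transform. The spectral inclusion uses
quasimeasures, and the last step applies the Titchmarsh theorem twice.
Quasimeasures were avoided in \cite{KK09} for the mean field model, but there the velocity
converges only in $H^{-\varepsilon}_{loc}$.

Our argument differs at three points. First, we apply smooth filters in time to the solution
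itself, on the whole time axis. The filtered field obeys the Plancherel identity \eqref{key}.
Read from left to right, the identity makes the source square integrable. Read from right to left,
it makes the field scatter. Strong compactness and the location of the spectrum both follow.
The separation of the frequencies $|\omega|>m$ comes from \cite{KK07}. The first reading replaces
the absolute continuity estimate of \cite{KK07,K17}, and the second is an instance of Kato's
smoothness argument \cite{Kato}.

Second, we write the condition at $x=0$ as $F(\zeta)=-\partial_t^2\langle\psi,G\rangle$.
This form survives weak limits. It reduces the spectral inclusion to the fact that no nonzero
free $L^2$ wave has its spectrum in $[-m,m]$. The thresholds $\pm m$ need no special care.

Third, we reach a single frequency in one step, by comparing growth rates of entire functions.
The estimate used here, Lemma~\ref{half}, is a weak form of the Titchmarsh theorem \cite{T},
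and we claim no novelty for its statement. For function-theoretic proofs of the full theorem see
\cite{Lax,Ran}. Since the sharp constant is not required, the Poisson integral in a disc suffices.

Apart from textbook analysis, we quote only the existence of the dynamics and the conservation
of energy \cite{K16}, which are quoted in \cite{K17} as well.

Section~\ref{sect-results} contains the statement. The filtered field is studied in
Section~\ref{sect-disp}. Omega-limit trajectories are constructed in Section~\ref{sect-comp}
and identified in Section~\ref{sect-spec}. Section~\ref{sect-proof} finishes the proof, and the
Appendix proves Lemma~\ref{half}.

\section{Main results}\label{sect-results}

\subsection*{Model}

We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of
$L^2=L^2(\R^3)$, the latter being linear in the first argument. Put $\Lambda=\sqrt{m^2-\Delta}$.
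Then $G\in L^2\setminus H^1$ and $\Lambda^2G=\delta$, so that
\begin{equation}\label{trace}
v(0)=\langle\Lambda^2v,G\rangle,\qquad v\in H^2(\R^3).
\end{equation}
Throughout, the nonlinearity is the one of \cite{K17}:
\begin{equation}\label{A}
F(\zeta)=\partial_{\overline\zeta}U(\zeta),\qquad
U(\zeta)=\sum_{n=0}^Nu_n|\zeta|^{2n},\qquad u_n\in\R,\quad u_N>0,\quad N\ge2.
\end{equation}

\begin{definition}
\begin{enumerate}
\item
$\dot D$ is the Hilbert space of functions $\psi=\psi_{reg}+\zeta G$ with
$\psi_{reg}\in H^1(\R^3)$ and $\zeta\in\C$, normed by
$\norm{\psi}_{\dot D}^2=\norm{\Lambda\psi_{reg}}^2+|\zeta|^2$.
\item
$D_F=\{\psi\in\dot D:\ \psi_{reg}\in H^2(\R^3),\ \psi_{reg}(0)=F(\zeta)\}$.
The phase space ${\mathcal D}_F$ consists of the pairs $(\psi,\pi)\in D_F\times\dot D$,
with the topology of $(\psi_{reg},\zeta,\pi)\in H^2\times\C\times\dot D$.
\item
$\Lloc=L^2_{loc}(\R^3)\oplus L^2_{loc}(\R^3)$. With $\norm{\cdot}_R$ denoting the norm of
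$L^2\oplus L^2$ over the ball $B_R=\{|x|<R\}$, its metric is
\[
\dist_{\Lloc}(\Psi_1,\Psi_2)=\sum_{R=1}^\infty2^{-R}
\frac{\norm{\Psi_1-\Psi_2}_R}{1+\norm{\Psi_1-\Psi_2}_R}.
\]
\end{enumerate}
\end{definition}

In this notation \eqref{system} becomes
\begin{equation}\label{KG}
\ddot\psi(t)=-\Lambda^2\psi_{reg}(t),\qquad \psi(t)=\psi_{reg}(t)+\zeta(t)G\in D_F.
\end{equation}

\subsection*{Global well-posedness}

By \eqref{A}, $U(\zeta)\ge|\zeta|^2-C$. Hence the following result applies.

\begin{theorem}[{\cite[Theorem 2.1]{K16}}]\label{wp}
For each $\Psi_0\in{\mathcal D}_F$ there is a unique solution of \eqref{KG} with
$\Psi=(\psi,\dot\psi)\in C(\R,{\mathcal D}_F)$ and $\Psi(0)=\Psi_0$. Its energy
$\norm{\dot\psi(t)}^2+\norm{\Lambda\psi_{reg}(t)}^2+U(\zeta(t))$ does not depend on $t$.
\end{theorem}

In particular,
\begin{equation}\label{B}
\psi\in C^1(\R,\dot D),\qquad \ddot\psi=-\Lambda^2\psi_{reg},\qquad
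\sup_{t\in\R}\big(\norm{\psi(t)}_{\dot D}+\norm{\dot\psi(t)}\big)<\infty.
\end{equation}
Moreover, \eqref{KG} and \eqref{trace} give, in the sense of distributions,
\begin{equation}\label{weak}
\ddot\psi+\Lambda^2\psi=\zeta(t)\delta(x),\qquad
F(\zeta(t))=-\frac{d^2}{dt^2}\langle\psi(t),G\rangle.
\end{equation}

\subsection*{Solitary waves and the main theorem}

\begin{definition}
A solitary wave is a solution $\psi_\omega(x)e^{-i\omega t}$ of \eqref{KG} with $\omega\in\R$;
the zero solution is included. The solitary manifold ${\bf S}$ consists of the
corresponding states $(\psi_\omega,-i\omega\psi_\omega)$.
\end{definition}

\begin{theorem}[Kopylova \cite{K17}]\label{main}
Assume \eqref{A}. For every $\Psi_0\in{\mathcal D}_F$, the solution $\Psi(t)$ from
Theorem~\ref{wp} satisfies
\[
\lim_{t\to\pm\infty}\dist_{\Lloc}(\Psi(t),{\bf S})=0.
\]
\end{theorem}

Time reversal preserves \eqref{KG} and the class of solitary waves. We therefore treat only
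$t\to+\infty$.

\section{Dispersive component}\label{sect-disp}

For a bounded continuous function $g$ of $t\in\R$, with values in $\C$ or in $L^2$, set
\[
\tilde g(\omega)=\int e^{i\omega t}g(t)\,dt,\qquad \Spec g=\supp\tilde g,
\]
the transform being a tempered distribution. The Fourier transform in $x$ is denoted by
$\hat v(\xi)=\int e^{-ix\xi}v(x)\,dx$, and $*$ is the convolution in $t$.

Let ${\mathcal B}$ be the \emph{linear} space of all functions with the three properties
\eqref{B}; no condition at $x=0$ is imposed. If $\chi\in\mathscr S(\R)$, then
\[
\chi*\psi=\chi*\psi_{reg}+(\chi*\zeta)G
\]
belongs to ${\mathcal B}$ together with $\psi$. The next proposition will be applied to such
filtered fields.

\begin{proposition}\label{decay}
Let $\varphi(t)=\varphi_{reg}(t)+f(t)G$ belong to ${\mathcal B}$, and let
$\Spec f\cap[-m,m]=\emptyset$. Then, as $t\to\infty$,
\[
f(t)\to0,\qquad (\varphi(t),\dot\varphi(t))\to0\quad\text{in }\Lloc.
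\]
\end{proposition}

\begin{proof}
{\it i)} The functions
$W_\pm(t)=e^{\mp it\Lambda}\big(\dot\varphi(t)\pm i\Lambda\varphi_{reg}(t)\big)$
are bounded in $L^2$. Differentiating in $H^{-1}$ and using
$\ddot\varphi=-\Lambda^2\varphi_{reg}$ and $\dot\varphi-\dot\varphi_{reg}=\dot fG$, we find
\[
\dot W_\pm(t)=\mp i\dot f(t)\,e^{\mp it\Lambda}\Lambda G.
\]
The Fourier transform of $e^{\mp it\Lambda}\Lambda G$ is $e^{\mp it\lambda}/\lambda$, where
$\lambda=\sqrt{|\xi|^2+m^2}$. On radial functions,
$d\xi=4\pi\lambda\sqrt{\lambda^2-m^2}\,d\lambda$. Hence the Plancherel theorem in $x$ gives,
for $s<t$,
\begin{equation}\label{key}
\sum_\pm\norm{W_\pm(t)-W_\pm(s)}^2
=\frac1{2\pi^2}\int_{|\omega|>m}\sqrt{1-\frac{m^2}{\omega^2}}\;
\Big|\int_s^te^{i\omega\tau}\dot f(\tau)\,d\tau\Big|^2d\omega.
\end{equation}

{\it ii)} The closed set $\Spec f$ lies in $\Omega=\{|\omega|>\mu\}$ for some $\mu>m$.
The left side of \eqref{key} is bounded, and the square root has a positive lower bound on $\Omega$.
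Thus the functions $\int_{-T}^Te^{i\omega\tau}\dot f(\tau)\,d\tau$, $T>0$, are bounded in
$L^2(\Omega)$. They tend to $-i\omega\tilde f$ in $\mathscr S'(\R)$ as $T\to\infty$.
Indeed, $f$ is bounded, so integration by parts shows that
${\bf 1}_{[-T,T]}\dot f\to\dot f$ in $\mathscr S'(\R)$.
Therefore $\omega\tilde f\in L^2(\Omega)$. Since $\supp\tilde f\subset\Omega$, this means that
$f\in H^1(\R)$. In particular, $f(t)\to0$.

{\it iii)} By the Plancherel theorem in $t$, the right side of \eqref{key} is at most
$\pi^{-1}\int_s^t|\dot f|^2d\tau$, which tends to zero as $s,t\to\infty$.
So $W_\pm(t)$ converge in $L^2$. Since
\[
2\dot\varphi=e^{it\Lambda}W_++e^{-it\Lambda}W_-,\qquad
2i\varphi_{reg}=e^{it\Lambda}\Lambda^{-1}W_+-e^{-it\Lambda}\Lambda^{-1}W_-,
\]
it remains to check that $e^{\pm it\Lambda}v\to0$ in $L^2(B_R)$ for fixed $v\in L^2$ and $R>0$.
By density and unitarity we may take $\hat v\in C_0^\infty(\R^3)$. Then
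$(e^{\pm it\Lambda}v)(x)$ is bounded uniformly in $x$ and $t$. It tends to zero for each $x$
by the Riemann--Lebesgue lemma in the radial variable $\lambda$.
Dominated convergence finishes the proof.
\end{proof}

\section{Compactness}\label{sect-comp}

\begin{lemma}\label{comp}
Each sequence $s_j\to\infty$ has a subsequence along which, for all $t\in\R$,
\begin{equation}\label{conv}
\zeta(t+s_j)\to\eta(t),\qquad \Psi(t+s_j)\to(\beta(t),\dot\beta(t))\quad\text{in }\Lloc.
\end{equation}
Here $\eta\in C_b(\R)$, $\beta\in C_b(\R,L^2)\cap C^1(\R,L^2_{loc})$, and, in the sense of
distributions,
\begin{equation}\label{limeq}
\ddot\beta+\Lambda^2\beta=\eta(t)\delta(x),\qquad
F(\eta(t))=-\frac{d^2}{dt^2}\langle\beta(t),G\rangle.
\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho$ with $\tilde\rho\in C_0^\infty(\R)$ and $\tilde\rho=1$ near $[-m,m]$.
Proposition~\ref{decay} applies to $\psi-\rho*\psi$. So in proving \eqref{conv} we may replace
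$\psi$ by $\rho*\psi$ and $\zeta$ by $\rho*\zeta$. For each $k\ge0$, the derivative
$\partial_t^k(\rho*\psi)=\rho^{(k)}*\psi$ is bounded in $\dot D$ by \eqref{B}.
The restriction $\dot D\to L^2(B_R)$ is compact by the Rellich theorem.
The Arzel\`a--Ascoli theorem and a diagonal choice now give a subsequence along which the
translates of $\rho*\psi$ converge in $C^1([-R,R],L^2(B_R))$, and those of $\rho*\zeta$
in $C([-R,R])$, for every $R$. This proves \eqref{conv}.

By \eqref{B}, $\psi$ is a bounded Lipschitz function with values in $L^2$. The same holds for
$\beta$ by Fatou's lemma, and
\begin{equation}\label{wconv}
\psi(t+s_j)\rightharpoonup\beta(t)\quad\text{weakly in }L^2,\qquad t\in\R.
\end{equation}
Since $\zeta$ is also bounded, dominated convergence turns \eqref{weak} into \eqref{limeq}.
\end{proof}

\section{Nonlinear spectral analysis}\label{sect-spec}

The limits $\beta$ in Lemma~\ref{comp} are called \emph{omega-limit trajectories}.
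We fix one of them, together with its source $\eta$, and identify it.

\begin{proposition}\label{sol}
There is a solitary wave $\psi_+e^{-i\omega_+t}$ which coincides with $\beta(t)$ for all $t\in\R$.
\end{proposition}

\subsection{Reduction of spectrum}

\begin{lemma}\label{red}
$\Spec\beta\subset\Spec\eta\subset[-m,m]$.
\end{lemma}

\begin{proof}
For a closed set $K$, the inclusion $\Spec g\subset K$ means that $\chi*g=0$ whenever
$\tilde\chi\in C_0^\infty(\R\setminus K)$.

Let first $\tilde\chi\in C_0^\infty(\R\setminus[-m,m])$. By \eqref{conv}, \eqref{wconv} and
dominated convergence,
\[
(\chi*\zeta)(t+s_j)\to(\chi*\eta)(t),\qquad (\chi*\psi)(t+s_j)\rightharpoonup(\chi*\beta)(t).
\]
Both limits vanish by Proposition~\ref{decay} with $\varphi=\chi*\psi$.
Thus $\Spec\eta$ and $\Spec\beta$ lie in $[-m,m]$.

Now let $\tilde\chi\in C_0^\infty(\R\setminus\Spec\eta)$ and $\gamma=\chi*\beta\in C_b(\R,L^2)$.
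Then $\ddot\gamma+\Lambda^2\gamma=0$ by \eqref{limeq}. The space-time Fourier transform of
$\gamma$ is supported both in $\{\omega^2=|\xi|^2+m^2\}$ and in $\{|\omega|\le m\}$, hence in
$\{\xi=0\}$. So $\langle\gamma(t),v\rangle\equiv0$ whenever
$\hat v\in C_0^\infty(\R^3\setminus\{0\})$. Such $v$ are dense in $L^2$, and therefore $\gamma=0$.
\end{proof}

\subsection{Spectral inclusion and reduction to one frequency}

The second equation in \eqref{limeq} shows that $\Spec F(\eta)\subset\Spec\beta$.
By Lemma~\ref{red},
\begin{equation}\label{incl}
\Spec F(\eta)\subset\Spec\eta\subset[-m,m].
\end{equation}
We use the Paley--Wiener--Schwartz theorem in its standard form for bounded functions
(\cite[Theorem 7.3.1]{H} with the Phragm\'en--Lindel\"of bound \cite[Theorem 6.2.4]{Boas}).
It says that $g\in C_b(\R)$ has $\Spec g\subset[\omega_1,\omega_2]$ if and only if $g$ extends
to an entire function with
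\begin{equation}\label{PW}
|g(t+iy)|\le e^{\max(\omega_1y,\,\omega_2y)}\sup_\R|g|,\qquad t,y\in\R.
\end{equation}

\begin{lemma}\label{one}
$\Spec\eta$ contains at most one point.
\end{lemma}

\begin{proof}
We may assume that $M=\sup_\R|\eta|>0$. Since $F(e^{i\nu t}\eta)=e^{i\nu t}F(\eta)$ for real $\nu$,
multiplication of $\eta$ by $e^{i\nu t}$ shifts both spectra in \eqref{incl} by the same amount.
So we may also assume that, for some $\sigma\ge0$,
\[
\Spec F(\eta)\subset\Spec\eta\subset[-\sigma,\sigma],\qquad \pm\sigma\in\Spec\eta.
\]
We have to show that $\sigma=0$.

Write $z=t+iy$. By \eqref{PW}, the functions $\eta$, $\overline\eta$ and $F(\eta)$ have entire
extensions $\eta(z)$, $\eta^*(z)=\overline{\eta(\overline z)}$ and $\Phi(z)$, all bounded by
$Ce^{\sigma|y|}$. By \eqref{A},
\[
P(\eta\eta^*)=\eta^*\Phi,\qquad\text{where}\quad P(s)=\sum_{n=1}^Nnu_ns^n.
\]
This identity holds on $\R$, and hence on $\C$. As $\deg P\ge2$, we have
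$|s|^2\le C(1+|P(s)|)$ for all $s\in\C$. Consequently,
\[
|\eta(z)\eta^*(z)|\le Ce^{\sigma|y|}.
\]
Thus $h_1=e^{i\sigma z}\eta/M$ and $h_2=e^{i\sigma z}\eta^*/M$ satisfy $|h_1|,|h_2|\le1$ and
$|h_1h_2|\le Ce^{-\sigma y}$ for $y\ge0$. By Lemma~\ref{half}, one of them is bounded there by
$e^{-\sigma y/4}$. In other words, $|\eta(z)|\le Me^{3\sigma|y|/4}$ in the upper or in the lower
half-plane. By \eqref{PW}, $\Spec\eta$ lies in $[-\sigma,3\sigma/4]$ or in $[-3\sigma/4,\sigma]$.
Since $\pm\sigma\in\Spec\eta$, this forces $\sigma=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{sol}]
By Lemmas~\ref{red} and \ref{one}, $\Spec\beta\subset\Spec\eta\subset\{\omega_+\}$ for some real
$\omega_+$. A bounded function with spectrum in $\{0\}$ is a bounded polynomial, that is, a constant.
Applying this to $e^{i\omega_+t}\eta(t)$ and to $e^{i\omega_+t}\langle\beta(t),v\rangle$,
$v\in L^2$, we get
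\[
\eta(t)=qe^{-i\omega_+t},\qquad\beta(t)=\psi_+e^{-i\omega_+t},\qquad q\in\C,\quad\psi_+\in L^2.
\]
Equations \eqref{limeq} now read
\[
\Lambda^2(\psi_+-qG)=\omega_+^2\psi_+,\qquad F(q)=\omega_+^2\langle\psi_+,G\rangle.
\]
The first of them shows that $\psi_+-qG\in H^2(\R^3)$. By \eqref{trace}, the value of this function at
$x=0$ is $\omega_+^2\langle\psi_+,G\rangle=F(q)$. Hence $\psi_+\in D_F$, and $\beta$ solves \eqref{KG}.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sect-proof}

Take any sequence $s_j\to\infty$. By Lemma~\ref{comp} and Proposition~\ref{sol}, it has a
subsequence along which
\[
\Psi(s_j)\to(\beta(0),\dot\beta(0))=(\psi_+,-i\omega_+\psi_+)\in{\bf S}\qquad\text{in }\Lloc.
\]
Since the sequence was arbitrary, $\dist_{\Lloc}(\Psi(t),{\bf S})\to0$ as $t\to+\infty$.
\hfill$\Box$

\appendix
\section{Appendix. An estimate in the half-plane}

\begin{lemma}\label{half}
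Let $\sigma\ge0$, and let $h_1,h_2$ be entire functions, not identically zero, such that
\[
|h_1(z)|\le1,\qquad|h_2(z)|\le1,\qquad|h_1(z)h_2(z)|\le Ce^{-\sigma y},\qquad
y=\operatorname{Im}z\ge0.
\]
Then there is $k\in\{1,2\}$ such that $|h_k(z)|\le e^{-\sigma y/4}$ for all $z$ with $y\ge0$.
\end{lemma}

\begin{proof}
Let $A_k(r)$ be the mean value of $\log|h_k|$ over the circle $|z-ir|=r$. The mean value of $y$
over this circle is $r$, so $A_1(r)+A_2(r)\le\log C-\sigma r$. Hence, for one of the indices $k$,
we have $A_k(r)\le(\log C-\sigma r)/2$ along a sequence $r\to\infty$.

Fix $z$ with $y>0$ and put $d=|z-ir|$. Then $r-d\to y$, so $z$ lies inside the circle for large $r$.
The subharmonic function $\log|h_k|$ does not exceed its Poisson integral. It is nonpositive on
the circle, and the Poisson kernel at $z$, taken with respect to normalized arc length, is at least
$(r-d)/(r+d)$. Therefore, along our sequence,
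\[
\log|h_k(z)|\le\frac{r-d}{r+d}\,A_k(r)\le\frac{r-d}{r+d}\cdot\frac{\log C-\sigma r}{2}
\longrightarrow-\frac{\sigma y}{4}.\qedhere
\]
\end{proof}

\end{document}
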